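\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Ward}{Ward}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\conv}{conv}

\title{The Approximation Ratio of Ward's Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ward's method is the greedy agglomerative algorithm for hierarchical $k$-means. Gro{\ss}wendt, R\"oglin, and Schmidt proved that it achieves a constant approximation ratio on well-separated data and on the line, and they asked whether constant dimension is enough.

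We show that the answer depends on the dimension. Ward's method is an $\cO(1)$-approximation for all inputs in $\RR^2$ and $\RR^3$, but its ratio is polynomial in $k$ already in $\RR^{14}$. Let $\beta=\log_2(3/2)\approx0.585$. We prove that the worst-case ratio on $n$ weighted points is $\Theta(n^\beta)$. In fixed dimension~$d$ the ratio is $\cO(k^\beta)$, and this exponent is optimal up to an additive $2^{-\Omega(d)}$. Finally, we lower the center separation that guarantees a constant ratio from $2+2\sqrt2$ to $4$, and the center proximity from $3+2\sqrt2$ to $2+\sqrt3$.
\end{abstract}

\section{Introduction}

The $k$-means problem asks for $k$ centers that minimize the sum of the squared distances from the input points to their nearest centers. When the right value of $k$ is unknown, it is common to compute a nested sequence of clusterings, one for each $k$. The standard way to do so is \emph{Ward's method}~\cite{W63}. It begins with singletons and repeatedly merges the two clusters whose union increases the objective least.

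The worst-case analysis of this algorithm began with Gro{\ss}wendt, R\"oglin, and Schmidt~\cite{GRS19}. Their main theorem states that Ward's $k$-clustering is a $2$-approximation if the optimum has weak $\delta$-center separation with $\delta>2+2\sqrt2$ or $\alpha$-center proximity with $\alpha>3+2\sqrt2$. Without separation, they prove a ratio of $\cO(1)$ for $d=1$ and a lower bound of $\Omega((3/2)^d)$ on $2^{d+1}$ weighted points in $\RR^d$. They leave open whether the ratio is bounded in every fixed dimension. To our knowledge, no upper bound for general inputs has been published, even in the plane.

In this paper we remove the separation hypothesis. We determine the worst-case ratio up to a constant factor, and we answer the question about fixed dimension in the negative.

\paragraph*{Related work.}
Hierarchies that are constant-factor approximations on all levels exist for $k$-center~\cite{DL05} and for $k$-means~\cite{LNRW10}, but they are computed by other algorithms.

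The analogue of Ward's method for radius and diameter is complete linkage. Ackermann et al.~\cite{ABKS14} use volume arguments to bound its ratio by $\cO(\log k)$ in fixed dimension, and Gro{\ss}wendt and R\"oglin~\cite{GR17} improve this to $\cO(1)$. Our results show that Ward's method behaves differently. In general metrics, Arutyunova et al.~\cite{AGRSW24} prove a bound of $\cO(k^{\log_23})$ for the diameter, which Dasgupta and Laber~\cite{DL24} strengthen. The recurrence $a+b+\min\{a,b\}$ behind the exponent $\log_23$ appears in this line of work, and it drives our bounds as well.

Bateni et al.~\cite{BDF25} use packing properties of Ward's clusters in low dimension to bound the height of the dendrogram. They do not bound the $k$-means cost.

\paragraph*{Our results.}
Throughout, $\beta=\log_2(3/2)$. In \S\ref{sec:sep} we show that Ward's method is an $\cO(\epsilon^{-2})$-approximation under weak $(4+\epsilon)$-center separation or $(2+\sqrt3+\epsilon)$-center proximity. This extends the range of the main theorem of~\cite{GRS19}, at the price of a larger constant.

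In \S\ref{sec:general} we prove an upper bound of $\cO(n^\beta)$ for all inputs in all dimensions. Hence the weighted instances of~\cite{GRS19} are the worst possible up to a constant factor.

In \S\ref{sec:lower} we construct instances in $\RR^{14}$ with ratio $\Omega(k^{0.41})$, and instances in $\RR^d$ with ratio $\Omega(k^{\beta-2^{-\Omega(d)}})$. We also show that no center separation below $2+\sqrt2$ guarantees a bounded ratio. The previous value was $1+\sqrt2$.

In \S\ref{sec:low} we prove the nearly matching upper bound $\cO_d(k^\beta)$, and we show that the ratio is $\cO(1)$ for $d\le3$. We do not settle whether it is bounded for $4\le d\le13$.

\paragraph*{Preliminaries.}
The input is a set $P\subset\RR^d$ of $n$ distinct points with positive weights $w_x$. Integer weights can be read as multiplicities. A set $A\subseteq P$ has weight $w(A)$ and centroid $\mu(A)$. For $z\in\RR^d$ let
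\[
\Delta(A,z)=\sum_{x\in A}w_x\|x-z\|^2,\qquad \Delta(A)=\Delta(A,\mu(A)),\qquad \varphi(A,z)=w(A)\|\mu(A)-z\|^2 .
\]
Then $\Delta(A,z)=\Delta(A)+\varphi(A,z)$. The cost of merging $A$ and $B$ satisfies, for every $z$,
\begin{equation}\label{eq:D}
D(A,B):=\Delta(A\cup B)-\Delta(A)-\Delta(B)=\frac{\|\mu(A)-\mu(B)\|^2}{1/w(A)+1/w(B)}\le\varphi(A,z)+\varphi(B,z).
\end{equation}
Ward always performs a cheapest merge, with ties broken arbitrarily. The costs of its merges are nondecreasing (see~\cite{GRS19}). Unless we say otherwise, a \emph{cluster} is a set that occurs in Ward's hierarchy.

We fix $k$ with $2\le k<n$, since the other cases are trivial. Let $\Ward_k$ be the cost of Ward's $k$-clustering. We also fix an optimal $k$-clustering $(O_c)_{c\in K}$ with center set $K$ and cost $\opt$. Thus $c=\mu(O_c)$, and $c$ is a nearest center for every point of $O_c$. Let $\sigma_c$ be the distance from $c$ to the nearest other center, and let $\cost(A)=\sum_{x\in A}w_x\dist(x,K)^2$. Minkowski's inequality gives
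\begin{equation}\label{eq:mink}
\min_{c\in K}\sqrt{\varphi(A,c)}\le\sqrt{\Delta(A)}+\sqrt{\cost(A)},
\end{equation}
and the same holds for any other center set with its own cost function.

\section{Techniques and Observations}

\subsection{Outline of the Upper Bounds}

We view the merge cost as time. Then $\Ward_k$ is the integral over time of the number of clusters in excess of $k$. This is the Lagrangian view familiar from facility location~\cite{JV01}.

At most $k$ clusters contain the majority of an optimal cluster, so it suffices to count the other clusters, which we call \emph{free}. A free cluster that survives until time $\lambda$ typically has $\varphi(A,c)\gtrsim\lambda$ for all centers $c$, because otherwise it would have been merged with the majority cluster of $c$. If $\cost(A)$ is small, then~\eqref{eq:mink} gives $\Delta(A)\gtrsim\lambda$. So a merge of free clusters with costs $a$ and $b$ produces a cluster of cost at most about $a+b+\min\{a,b\}$. This yields the exponent $\beta$.

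Read backwards, the same recurrence says that the number of subclusters of a free cluster grows like $\lambda^{-\log_32}$ as $\lambda$ decreases. Packing in $\RR^d$ essentially allows only $\lambda^{-d/(d+2)}$. Since $\log_32>3/5$, this is impossible for $d\le3$.

The difficulty is that the majority cluster of $c$ may be far from $c$ or may not exist. Lemmas~\ref{lem:intruder} and~\ref{lem:reduction} deal with this once for all our upper bounds.

\subsection{Useful Statements}

\paragraph*{Merge cost as time.}
Let $\cC(\lambda)$ be the clustering after all merges of cost less than $\lambda$. Any two of its clusters satisfy $D(A,B)\ge\lambda$. Let $N(\lambda)=|\cC(\lambda)|$ and $V(\lambda)=\sum_{A\in\cC(\lambda)}\Delta(A)$, and define
\[
G(\lambda)=\int_0^\lambda N(t)\,dt=V(\lambda)+\lambda N(\lambda),\qquad H(\lambda)=G(\lambda)-k\lambda .
\]
Let $\lambda^*$ be the cost of the merge that produces the $k$-clustering. Then $\lambda^*\le\Ward_k=H(\lambda^*)$. For $\lambda\le\lambda^*$ we have $N(\lambda)>k$, so $V(\lambda)\le H(\lambda)$.

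\begin{lemma}\label{lem:cover}
For all $z$ and $\lambda>0$, $\ \sum_{A\in\cC(\lambda)}\max\{0,1-\varphi(A,z)/\lambda\}\le1$.
\end{lemma}
\begin{proof}
Suppose that $g\ge1$ clusters, of total weight $W$, contribute a positive term. Summing over these clusters and over their unordered pairs,
\[
\sum_A\varphi(A,z)\ge\frac1W\sum_{\{A,B\}}w(A)w(B)\|\mu(A)-\mu(B)\|^2\ge\frac\lambda W\sum_{\{A,B\}}(w(A)+w(B))=(g-1)\lambda.\qedhere
\]
\end{proof}

\paragraph*{Free clusters and intruders.}
A cluster $A$ is \emph{free} if $w(A\cap O_c)\le w(O_c)/2$ for all $c\in K$. Subclusters of free clusters are free. So the number $F(\lambda)$ of free clusters in $\cC(\lambda)$ is nonincreasing, and $N(\lambda)-k\le F(\lambda)$.

A free cluster $A\in\cC(\lambda)$ is an \emph{$\eta$-intruder} at time $\lambda$ if $\varphi(A,c)<(1-\eta)\lambda$ for some $c\in K$. Let $X_\eta(\lambda)$ be the number of these clusters.

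All our upper bounds use a time $\lambda_1\in(0,\lambda^*]$ and a parameter $M\ge1$. We set $f=M\lambda_1$. A center $c$ is \emph{weak} if $w(O_c)\sigma_c^2<f$ and \emph{strong} otherwise. Let $k_w$ be the number of weak centers, and let $\ell(t)$ be the number of centers with $\Delta(O_c)\ge t$.

\begin{lemma}\label{lem:intruder}
If $0<\eta\le1/4$ and $0<\lambda\le\eta f/6400$, then
\[
X_\eta(\lambda)\le\frac1\eta\left(k_w+\ell(\eta\lambda/4)+38\Big(\frac{\lambda}{\eta f}\Big)^{1/3}\frac{V(\lambda)}\lambda\right).
\]
\end{lemma}
\begin{proof}
Let $T=(\eta f/(6400\lambda))^{1/3}\ge1$, and let $A_x\in\cC(\lambda)$ be the cluster containing $x$. Call a center $c$ \emph{good} if it is strong, $\Delta(O_c)<\eta\lambda/4$, and
\begin{enumerate}
\item[(i)] $\sum_{x\in O_c}w_x\|x-\mu(A_x)\|^2\le T\lambda$,
\item[(ii)] every $B\in\cC(\lambda)$ with $\|\mu(B)-c\|\le\sigma_c/4$ has $\Delta(B)\le T\lambda$.
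\end{enumerate}
The balls in (ii) are disjoint for different centers. Hence each of (i) and (ii) fails for at most $V(\lambda)/(T\lambda)$ centers, and the expression in parentheses bounds the number of centers that are not good. By Lemma~\ref{lem:cover}, each center has at most $1/\eta$ intruders. It remains to show that a good center $c$ has none.

Write $W=w(O_c)$ and $\sigma=\sigma_c$. By (i), $\sum_{x\in O_c}w_x\|\mu(A_x)-c\|^2\le2T\lambda+2\Delta(O_c)\le3T\lambda$. Call $B\in\cC(\lambda)$ \emph{near} if $\|\mu(B)-c\|^2\le12T\lambda/W$. By Markov's inequality, the near clusters contain at least $3/4$ of the weight of $O_c$. Since $W\sigma^2\ge f\ge192T\lambda$, their centroids are within $\sigma/4$ of $c$.

A near cluster with $w(B)\le W/(25T)$ has $\varphi(B,c)<\lambda/2$. Now let $B$ be near with $w(B)>W/(25T)$. Every $x\notin O_c$ has $\|x-c\|\ge\sigma/2$. Hence $\|x-\mu(B)\|\ge\|x-c\|/2$ and $\|x-c\|\le8\|x-\mu(B)\|^2/\sigma$. We split the sum $w(B)(\mu(B)-c)=\sum_{x\in B}w_x(x-c)$ into the points inside and outside $O_c$, and apply Cauchy--Schwarz to the first part. This gives
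\[
\sqrt{\varphi(B,c)}\le\sqrt{\Delta(O_c)}+\frac{8\Delta(B)}{\sigma\sqrt{w(B)}}\le\frac{\sqrt{\eta\lambda}}2+\frac{40T^{3/2}\lambda}{\sqrt f}=\sqrt{\eta\lambda}.
\]
So all near clusters have $\varphi(B,c)<\lambda/2$, and by~\eqref{eq:D} there is only one. It contains at least $3/4$ of the weight of $O_c$. Therefore it is not free and satisfies $\varphi(B,c)\le\eta\lambda$. By~\eqref{eq:D}, every free $A\in\cC(\lambda)$ has $\varphi(A,c)\ge(1-\eta)\lambda$.
\end{proof}

\begin{corollary}\label{cor:intruder}
Let $0<\eta\le1/4$, $M\ge6400/\eta$, and $\Gamma=\{\lambda_1(1+\eta)^{-j}\mid j\ge0\}$. Then $\int_0^{\lambda_1}X_\eta(t)\,dt$ and $\sum_{t\in\Gamma}tX_\eta(t)$ are both $\cO_\eta(\opt+\lambda_1k_w+M^{-1/3}H(\lambda_1))$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:intruder}. A center $c$ is counted by $\ell(\eta t/4)$ only for $t\le4\Delta(O_c)/\eta$, so it contributes $\cO_\eta(\Delta(O_c))$. In the last term use $V(t)\le H(\lambda_1)$ and $t/f=M^{-1}t/\lambda_1$.
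\end{proof}

\paragraph*{Weak centers pay for themselves.}
Half of the weak centers can be deleted cheaply. The next lemma uses the resulting slack in the number of clusters to cancel the term $\lambda_1k_w$.

\begin{lemma}\label{lem:reduction}
Let $a,b\ge0$, $L=M+2b+1$, and $\lambda_1=\lambda^*/L^3$. If $H(\lambda_1)\le a\opt+b\lambda_1k_w$, then $\Ward_k\le L^2(a+1)\opt$.
\end{lemma}
\begin{proof}
Properly $2$-color a minimum spanning tree of $K$. Delete the weak centers of one color class, chosen so that $j\ge k_w/2$ centers are deleted. Every deleted center $c$ has a tree neighbor at distance $\sigma_c$, and this neighbor is kept. So the remaining set $K'$ has $k-j$ centers and cost $C'\le\opt+jf$.

Summing Lemma~\ref{lem:cover} over $z\in K'$ and using~\eqref{eq:mink} for $K'$, we obtain
\[
\lambda(N(\lambda)-|K'|)\le\sum_{A\in\cC(\lambda)}\min_{z\in K'}\varphi(A,z)\le2V(\lambda)+2C'.
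\]
Let $h(\lambda)=H(\lambda)+j\lambda+C'=V(\lambda)+\lambda(N(\lambda)-|K'|)+C'$. This function is continuous and piecewise linear with slope $N(\lambda)-|K'|$. The inequality above says $\lambda h'(\lambda)\le\frac23h(\lambda)$, so $h(\lambda)\lambda^{-2/3}$ is nonincreasing. Hence
\[
\Ward_k+j\lambda^*\le h(\lambda^*)\le L^2h(\lambda_1)\le L^2\big((a+1)\opt+jL\lambda_1\big)=L^2(a+1)\opt+j\lambda^*.\qedhere
\]
\end{proof}

\paragraph*{Solving the recurrence.}
We solve the recurrence with the following elementary inequality.

\begin{lemma}\label{lem:power}
Let $\kappa>0$ and $(2+\kappa)^p=2$. Then $(a+b+\kappa\min\{a,b\})^p\le a^p+b^p$ for all $a,b\ge0$.
\end{lemma}
\begin{proof}
By homogeneity it suffices to show that $g(t)=1+t^p-(1+(1+\kappa)t)^p$ is nonnegative on $[0,1]$. We have $g(0)=g(1)=0$. The derivative has the sign of $(1/t+1+\kappa)^{1-p}-(1+\kappa)$, which decreases in $t$. So $g$ first increases and then decreases.
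\end{proof}

\section{Ward on Well-Separated Data}\label{sec:sep}

The optimal clustering has \emph{weak $\delta$-center separation}~\cite{BH14,GRS19} if $\|c-c'\|\ge\delta\|x-c\|$ for all centers $c\ne c'$ and all $x\in O_c$. It has \emph{$\alpha$-center proximity}~\cite{ABS12} if $\|x-c'\|\ge\alpha\|x-c\|$ for all such $c,c',x$.

\begin{theorem}\label{thm:sep}
Let $0<\epsilon\le1$. If an optimal $k$-clustering has weak $(4+\epsilon)$-center separation or $(2+\sqrt3+\epsilon)$-center proximity, then $\Ward_k=\cO(\epsilon^{-2})\opt$, in any dimension.
\end{theorem}

We use the hypotheses only through the following lemma.

\begin{lemma}\label{lem:gap}
Under either hypothesis, each $O_c$ lies in a ball of some radius $\rho_c>0$ such that for all $c'\ne c$, $x\in\conv O_c$, and $y\in\conv O_{c'}$,
\[
\|x-y\|\ge\max\{(2+\epsilon/2)\rho_c,\ 2\|x-c\|,\ \sigma_c/2\}.
\]
\end{lemma}
\begin{proof}
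Let $s=\|c-c'\|\ge\sigma_c$. For $\delta=4+\epsilon$, take the ball of radius $\rho_c=\sigma_c/\delta$ around $c$. All three bounds follow from $\|x-y\|\ge(\delta-2)s/\delta$.

Let $\alpha=2+\sqrt3+\epsilon$. The set $\{z\mid\|z-c'\|\ge\alpha\|z-c\|\}$ is a ball of radius $\alpha s/(\alpha^2-1)$. It contains $\conv O_c$ and extends $s/(\alpha+1)$ from $c$ in the direction of $c'$. Hence $\|x-y\|\ge s(\alpha-1)/(\alpha+1)\ge\sigma_c/2$. Taking the ball of the center nearest to $c$, we get $\rho_c=\alpha\sigma_c/(\alpha^2-1)$ and $\|x-y\|/\rho_c\ge(\alpha-1)^2/\alpha\ge2+\epsilon/2$. Finally, $\alpha\|x-c\|\le\|x-y\|+\|y-c'\|$ and the symmetric inequality imply $(\alpha-1)\|x-c\|\le\|x-y\|$.
\end{proof}

\paragraph*{Inner clusters.}
A cluster is \emph{inner} if it is contained in an optimal cluster. Let $I_c(\lambda)$ be the number of clusters of $\cC(\lambda)$ inside $O_c$. The next lemma is the potential graph argument of~\cite{GRS19} in our notation.

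\begin{lemma}\label{lem:inner}
$\int_0^\infty\max\{0,I_c(\lambda)-1\}\,d\lambda\le2\Delta(O_c)$.
\end{lemma}
\begin{proof}
Let $Q_1,\dots,Q_m$ be the maximal clusters inside $O_c$, in the order in which they are merged with other clusters. Let $t_1\le\dots\le t_m$ be the costs of these merges. The integral is at most $\sum_i\Delta(Q_i)+\sum_{i<m}t_i$. When $Q_i$ is merged, some cluster $Z\subseteq Q_{i+1}$ is present. So $t_i\le D(Q_i,Z)\le\varphi(Q_i,c)+\Delta(Q_{i+1},c)$. Now sum over $i$ and use $\sum_i(\Delta(Q_i)+\varphi(Q_i,c))=\Delta(O_c)$.
\end{proof}

\paragraph*{Seeds.}
A \emph{seed} is a merge of cost less than $\lambda_1$ between free inner clusters $A\subset O_c$ and $B\subset O_{c'}$ with $c\ne c'$. We name the clusters so that $w(A)\le w(B)$ and charge the seed to $c$.

\begin{lemma}\label{lem:seeds}
The number of seeds is $\cO(1/\epsilon)\cdot(k_w+(\opt+H(\lambda_1))/f)$.
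\end{lemma}
\begin{proof}
Consider a seed and let $r^2=D(A,B)/w(A)$. By~\eqref{eq:D}, $\|\mu(A)-\mu(B)\|\le\sqrt2\,r$. Lemma~\ref{lem:gap} therefore gives
\[
r^2\ge(2+\epsilon)\rho_c^2,\qquad\|\mu(A)-c\|\le r/\sqrt2,\qquad r\ge\sigma_c/\sqrt8 .
\]
The merge is a cheapest one, so every other cluster $Z$ that is present has $\|\mu(Z)-\mu(A)\|\ge r$.

We first bound the number of seeds charged to $c$. Let $o$ be the midpoint of the ball from Lemma~\ref{lem:gap}. If $Z\subset O_c$, then $\langle\mu(Z)-o,\mu(A)-o\rangle\le\rho_c^2-r^2/2\le-\epsilon\rho_c^2/2$. This inequality is preserved under unions of such clusters $Z$. Hence it holds for the lighter part of every later seed charged to $c$. Thus $m$ seeds give $m$ vectors of norm at most $\rho_c$ with pairwise inner products at most $-\epsilon\rho_c^2/2$. Expanding the squared norm of their sum shows $m\le1+2/\epsilon$.

Next we bound the number of strong centers that are charged. Let $g(x)$ be the largest distance from $x$ to the centroid of a cluster that contains $x$ and is formed before time $\lambda_1$. Pick a point $x$ of a cluster of $\cC(\lambda_1)$ with probability proportional to its weight. The centroids of the clusters containing $x$, read from the top down, form a martingale that ends in $x$. So Doob's $L^2$ maximal inequality gives $\sum_{x\in P}w_xg(x)^2\le16V(\lambda_1)$.

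At the time of the seed, every cluster $Z\ne A$ has $\|\mu(Z)-c\|\ge r-r/\sqrt2\ge\sigma_c/10$. Since $A$ is free, these clusters contain at least half of the weight of $O_c$. If $c$ is strong, it follows that $\sum_{x\in O_c}w_x(g(x)+\|x-c\|)^2\ge f/200$. This can hold for only $\cO((\opt+V(\lambda_1))/f)$ centers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $\lambda\le\lambda_1$. Every free cluster of $\cC(\lambda)$ that is not inner contains a seed. A free cluster $A\subset O_c$ is either a $\frac14$-intruder, or it certifies $\Delta(O_c)\ge\varphi(A,c)\ge3\lambda/4$. Hence
\[
F(\lambda)\le\#\text{seeds}+\sum_c\max\{0,I_c(\lambda)-1\}+X_{1/4}(\lambda)+\ell(3\lambda/4).
\]
We integrate and apply Corollary~\ref{cor:intruder} and Lemmas~\ref{lem:inner} and~\ref{lem:seeds}:
\[
H(\lambda_1)\le\cO(\opt)+\cO(1/\epsilon)\lambda_1k_w+\cO\big(1/(\epsilon M)+M^{-1/3}\big)(\opt+H(\lambda_1)).
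\]
Take $M=C/\epsilon$ for a large constant $C$ and move the last term to the left. Lemma~\ref{lem:reduction} then applies with $a=\cO(1)$ and $b=\cO(1/\epsilon)$.
\end{proof}

\section{Tight Upper Bound in Arbitrary Dimension}\label{sec:general}

From now on we assume no separation.

\begin{theorem}\label{thm:general}
For every weighted set of $n$ points in any dimension and every $k$, $\Ward_k=\cO(n^\beta)\opt$.
\end{theorem}

The instances of~\cite{GRS19}, and also those of Theorem~\ref{thm:seplower} below, show that this is tight. The theorem follows from the next lemma with $\lambda_0=\opt/n$, because $G(\lambda_0)\le n\lambda_0$.

\begin{lemma}\label{lem:master}
Let $\lambda_0>0$ and $G_0=\opt+G(\lambda_0)$. Then $\Ward_k=\cO\big(G_0(1+(G_0/\lambda_0)^\beta)\big)$.
\end{lemma}
\begin{proof}
Let $p=\log_32$, so that $\beta=1/p-1$. We claim that for a large absolute constant $M$ and all $\lambda_1\le\lambda^*$,
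\begin{equation}\label{eq:claim}
H(\lambda_1)=\cO\big((1+(\lambda_1/\lambda_0)^{1-p})G_0+\lambda_1k_w\big).
\end{equation}
Since $\lambda^*\le\Ward_k$, Lemma~\ref{lem:reduction} then gives $\Ward_k=\cO((1+(\Ward_k/\lambda_0)^{1-p})G_0)$. Solving for $\Ward_k$ proves the lemma.

The claim is trivial if $\lambda_1\le\lambda_0$. Otherwise consider the potential
\[
\Phi(\lambda)=\sum_{A\in\cC(\lambda)\text{ free}}\max\{\Delta(A),\lambda\}^p,\qquad\Phi^*=\sup_{\lambda_0\le\lambda\le\lambda_1}\Phi(\lambda).
\]
Then $\Phi(\lambda_0)\le\lambda_0^{p-1}G_0$ and $F(\lambda)\le\lambda^{-p}\Phi(\lambda)$. Hence, for $\lambda_0\le\lambda\le\lambda_1$,
\begin{equation}\label{eq:VH}
V(\lambda)\le H(\lambda)\le G_0+\frac{\lambda^{1-p}}{1-p}\Phi^*.
\end{equation}

A merge does not increase $\Phi$. This is clear if the union is not free. Otherwise both parts are free, the union costs $\Delta(A)+\Delta(B)+\lambda$, and Lemma~\ref{lem:power} applies with $\kappa=1$. Between merges, $\Phi$ grows at rate $p\lambda^{p-1}$ for each free cluster with $\Delta(A)<\lambda$.

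We bound this growth on each window $[t,t']$, where $t=2^i\lambda_0<\lambda_1$, $i\ge0$, and $t'=\min\{2t,\lambda_1\}$. On this window we use
\[
\eta=\tfrac18\max\{(\lambda_0/t)^{1/8},(t/\lambda_1)^{1/8}\}\le\tfrac18 .
\]
The free clusters present during the window form a laminar family on those of $\cC(t)$, so there are at most $2F(t)$ of them. Each satisfies $(1-3\eta)\lambda<\Delta(A)<\lambda$ for a time of at most $6\eta t$. These periods contribute at most $12\eta t^pF(t)\le12\eta\Phi(t)$.

Now consider a free cluster with $\Delta(A)\le(1-3\eta)\lambda$. If $\cost(A)\le\eta^2\lambda/4$, then~\eqref{eq:mink} gives $\min_c\varphi(A,c)\le(1-\eta)^2\lambda$, so $A$ is an $\eta$-intruder. At most $4\opt/(\eta^2\lambda)$ clusters have a larger value of $\cost(A)$. Lemma~\ref{lem:intruder} applies for large $M$ because $\eta f\ge Mt/8$, and $\ell(\eta\lambda/4)\le4\opt/(\eta\lambda)$. So for all $\lambda$ in the window,
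\[
\Phi(\lambda)\le(1+12\eta)\Phi(t)+\cO\Big(\frac{t^{p-1}\opt}{\eta^2}+\frac{t^pk_w}{\eta}+\frac{t^{p-1}}{\eta^{4/3}}\Big(\frac tf\Big)^{1/3}V(t')\Big).
\]
By the choice of $\eta$ and by~\eqref{eq:VH}, the three error terms are at most a constant times
\[
t^{p-1}(t/\lambda_0)^{1/4}\opt,\qquad t^p(\lambda_1/t)^{1/8}k_w,\qquad M^{-1/3}(t/\lambda_1)^{1/6}(t^{p-1}G_0+\Phi^*).
\]
Since $1/8<p<3/4$, their sums over the windows are geometric series. The values of $\eta$ also sum to $\cO(1)$, so the product of the factors $1+12\eta$ is $\cO(1)$. Therefore
\[
\Phi^*=\cO(\lambda_0^{p-1}G_0+\lambda_1^pk_w+M^{-1/3}\Phi^*).
\]
For large $M$ the last term can be moved to the left, and~\eqref{eq:VH} gives~\eqref{eq:claim}.
\end{proof}

\section{Polynomial Lower Bound in Fixed Dimension}\label{sec:lower}

The instances of~\cite{GRS19} consist of heavy points and of light points that Ward merges along a binary tree. Every level of the tree uses a new coordinate. We keep this scheme, but we reuse each coordinate after $d$ levels. By then the scale has changed so much that the two uses hardly interact.

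\begin{theorem}\label{thm:lower}
Let $d\ge14$ and $\rho^2=\max\{4/3,\ 3/2-2(3/4)^{d/2}\}$. For every $k=2^L$ there is a weighted set of $2k$ points in $\RR^d$ with $\Ward_k\ge\frac14k^{\log_2\rho^2}\opt$.
\end{theorem}

We first describe the scheme. Let $0<s_1<\dots<s_L$. For $u\in\{\pm1\}^L$ there is a \emph{light} point $x_u=\sum_{i=1}^Lu_is_ie_i(u)$ of weight $1$, where the unit vector $e_i(u)$ depends only on $u_{i+1},\dots,u_L$. A \emph{$j$-block} consists of the $2^j$ light points with given $u_{j+1},\dots,u_L$. Its centroid is $\sum_{i>j}u_is_ie_i(u)$. In addition there are $2^L$ distinct \emph{heavy} points $h_u$ of weight $W$.

\begin{lemma}\label{lem:blocks}
Suppose that the following holds for $1\le j\le L$.
\begin{enumerate}
\item[(i)] Two blocks with levels in $\{j-1,j\}$ that differ in some $u_i$ with $i>j$ have centroids at distance more than $2s_j$.
\item[(ii)] Every heavy point is at distance more than $\sqrt2s_j$ from the centroid of every $(j-1)$-block.
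\end{enumerate}
Then $\Ward_k\ge2^Ls_L^2$ for $k=2^L$ and all sufficiently large $W$.
\end{lemma}
\begin{proof}
We show by induction that Ward forms all $1$-blocks, then all $2$-blocks, and so on. While it forms the $j$-blocks, all light clusters are $(j-1)$-blocks or $j$-blocks. Merging the two halves of a $j$-block costs $2^js_j^2$. Any other merge of light clusters costs more, by (i) and~\eqref{eq:D}. For large $W$, any merge involving a heavy point also costs more, by (ii). After the $L$-block is formed at cost $2^Ls_L^2$, there are still $k+1$ clusters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $i\in\mathbb Z$, let $s_i=\rho^i$ and let $e_i$ be the standard basis vector with index $i\bmod d$. Put $h_u=x_u+\sum_{i=1-d}^0s_ie_i$. Let $R=\rho^d\ge(4/3)^7>7$ and $\xi=1-1/(R-1)>5/6$. For coefficients with $|b_m|\le|b_0|$ we have
\begin{equation}\label{eq:cantor}
\Big|\sum_{m\ge0}b_ms_{i-md}\Big|\ge\xi|b_0|s_i .
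\end{equation}

For (i), let $i>j$ be the largest index in which the blocks differ, and look at the coordinate $e_i$. If $i<j+d$, the centroids differ there by $2s_i>2s_j$. Otherwise they differ by at least $2\xi s_i\ge2\xi Rs_j>2s_j$.

For (ii), fix $i\in\{j-d,\dots,j-1\}$. In the coordinate $e_i$, the difference between a heavy point and the centroid of a $(j-1)$-block is a combination of the numbers $s_{i'}$ with $i'\equiv i\pmod d$. The coefficients are $0$ or $\pm2$ for $i'>i$, and they are $\pm1$ for $1-d\le i'\le i$. By~\eqref{eq:cantor}, the difference has absolute value at least $\xi s_i$. These $d$ coordinates are distinct, so the squared distance is at least
\[
\xi^2\sum_{i=j-d}^{j-1}s_i^2=\frac{\xi^2(1-R^{-2})}{\rho^2-1}\,s_j^2 .
\]
We need $\xi^2(1-R^{-2})>2(\rho^2-1)$. If $\rho^2=4/3$, this follows from $\frac{25}{36}\cdot\frac{48}{49}>\frac23$. Otherwise $\xi^2(1-R^{-2})\ge1-3/R>1-4(3/4)^{d/2}=2(\rho^2-1)$.

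Thus $\Ward_k\ge2^L\rho^{2L}$. Using the heavy points as centers gives $\opt\le2^L\sum_{i\le0}\rho^{2i}\le4\cdot2^L$.
\end{proof}

The same scheme limits how far Theorem~\ref{thm:sep} can be improved.

\begin{theorem}\label{thm:seplower}
For every $\delta<2+\sqrt2$ and $k=2^L$ there is a weighted set of $2k$ points whose optimal $k$-clustering has weak $\delta$-center separation and for which $\Ward_k=\Omega(k^\beta)\opt$.
\end{theorem}
\begin{proof}
Use a new orthonormal vector $e_i(u)$ for every tuple $(i,u_{i+1},\dots,u_L)$. Let $s_1=1$, $s_2=1+1/\sqrt2$, and $s_{j+1}^2=\frac32s_j^2$ for $j\ge2$. Put $h_u=x_u+t\,u_1e_1(u)$ with $t$ slightly larger than $\sqrt2$. A difference in $u_i$, with all later signs equal, causes a distance of at least $2s_i$. This proves (i), and it proves (ii) for the blocks that do not contain $x_u$. The $(j-1)$-block that contains $x_u$ is at squared distance $t^2>2$ from $h_u$ if $j=1$. If $j\ge2$, the squared distance is $(1+t)^2+\sum_{i=2}^{j-1}s_i^2>2s_j^2$. Hence $\Ward_k\ge2^Ls_L^2$, while $\opt\le2^Lt^2$.

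Consider two heavy points, and let $i$ be the largest index in which they differ. Their distance is $2(1+t)$ if $i=1$. If $i\ge2$, their squared distance exceeds $4s_i^2+2\cdot2s_i^2\ge8s_2^2$. In both cases the distance exceeds $2+2\sqrt2$. So for large $W$ the optimal clusters are the pairs $\{x_u,h_u\}$. Their centers tend to $h_u$ and their radii tend to $t$ as $W\to\infty$. Finally, $(2+2\sqrt2)/t\to2+\sqrt2$ as $t\to\sqrt2$.
\end{proof}

\section{Ward's Method in Low Dimension}\label{sec:low}

In this section we prove the following two theorems.

\begin{theorem}\label{thm:fixed}
For every weighted input in $\RR^d$ and every $k$, $\Ward_k=\cO_d(k^\beta)\opt$.
\end{theorem}

\begin{theorem}\label{thm:three}
For every weighted input in $\RR^d$ with $d\le3$ and every $k$, $\Ward_k=\cO(1)\opt$.
\end{theorem}

The value $\Delta(A)$ can be dominated by very light parts of $A$ that lie far away, and packing arguments do not control these. We therefore work with moments of order $q\in(1,2)$. Let $\gamma=1-q/2$ and $\theta=d/(d+q)$. Hidden constants may depend on $d$, $q$, and the other fixed parameters, but not on $M$. We define the \emph{radius} and the \emph{size} of $A$ at time $\lambda$ as
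\[
r(A,\lambda)=\sqrt{\lambda/w(A)},\qquad v(A,\lambda)=w(A)r(A,\lambda)^q=w(A)^\gamma\lambda^{q/2}.
\]
By~\eqref{eq:D}, the centroid of $A\in\cC(\lambda)$ is at distance at least $r(A,\lambda)$ from all other centroids in $\cC(\lambda)$. The \emph{value} of a merge $(A_1,A_2)$ of cost $D$ is $\min\{v(A_1,D),v(A_2,D)\}$. Let $S(A)$ be the total value of the merges that formed $A$.

\subsection{Prelude: Moments and Packing}

The first lemma is a martingale inequality of von Bahr--Esseen type~\cite{vBE65}. We include the proof because we need the constant to be close to $1$.

\begin{lemma}\label{lem:moment}
Every cluster satisfies $\sum_{x\in A}w_x\|x-\mu(A)\|^q\le\kappa_qS(A)$, where $\kappa_q\ge1$ depends only on $q$ and tends to $1$ as $q\to2$.
\end{lemma}
\begin{proof}
For vectors $a$ and $b\ne0$ let $g(t)=\|a+tb\|^q$, and let $t_0$ minimize $g$ over $\RR$. The derivative $g'$ is absolutely continuous, and $g''(t)\le q\|b\|^2\|a+tb\|^{q-2}\le q\|b\|^q|t-t_0|^{q-2}$. Hence
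\[
g(1)-g(0)-g'(0)=\int_0^1(1-t)g''(t)\,dt\le q\|b\|^q\Big(\frac12+\int_{-1}^1(|s|^{q-2}-1)\,ds\Big)\le\kappa'\|b\|^q
\]
with $\kappa'=1+4(2-q)/(q-1)$. The term $g'(0)$ is linear in $b$.

Starting from $A$, undo the merges one at a time and track $\sum_Bw(B)\|\mu(B)-\mu(A)\|^q$ over the current parts $B$. Suppose that $B$ splits into $B_1$ and $B_2$, where $t=w(B_1)/w(B)\le1/2$ and $D=D(B_1,B_2)$. The linear terms cancel, so the sum grows by at most $\kappa'$ times
\[
\sum_{i=1,2}w(B_i)\|\mu(B_i)-\mu(B)\|^q=w(B_1)^\gamma((1-t)D)^{q/2}+w(B_2)^\gamma(tD)^{q/2}.
\]
This is at most $((1-t)^{q-1}+t^{q-1})\,v(B_1,D)\le2^{2-q}v(B_1,D)$. So $\kappa_q=2^{2-q}\kappa'$ works.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $A\in\cC(\tau)$, $\lambda\le\tau$, and $\theta<p\le1$. Let $B$ range over the clusters of $\cC(\lambda)$ inside $A$.
\begin{enumerate}
\item[(a)] $S(A)=\cO(v(A,\tau))$.
\item[(b)] For $0<y\le v(A,\tau)$, $\ \sum_{B:\,v(B,\lambda)\le y}v(B,\lambda)^p=\cO(y^{p-\theta}v(A,\tau)^\theta)$.
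\item[(c)] $\sum_Bv(B,\lambda)=\cO((\lambda/\tau)^{(1-\theta)q/2}v(A,\tau))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scale weights and space so that $w(A)=\tau=1$, and write $S=S(A)$. For $u\le1$, let $m$ be the number of clusters $B$ with size in $(u/2,u]$. Up to constant factors they have a common weight $\omega$ and a common radius $r$, with $\omega r^q=u$. Their centroids are pairwise $\Omega(r)$ apart. If $m\ge2$, a volume argument shows that half of them are at distance $\Omega(m^{1/d}r)$ from $\mu(A)$. By Jensen's inequality and Lemma~\ref{lem:moment},
\[
m^{1+q/d}u=\cO\Big(\sum_Bw(B)\|\mu(B)-\mu(A)\|^q\Big)=\cO(S).
\]
So in any case $m=\cO((1+S^\theta)u^{-\theta})$. Summing over $u=y,y/2,\dots$ gives (b) with an extra factor $1+S^\theta$. All sizes are at most $\lambda^{q/2}$, so the choice $p=1$, $y=\lambda^{q/2}$ gives (c) with the same extra factor.

It remains to show $S=\cO(1)$. For $a\ge b>0$, concavity gives $a^\gamma+b^\gamma-(a+b)^\gamma\ge(1-\gamma)b^\gamma$. By telescoping, the merges inside $A$ with cost in $[\lambda,2\lambda)$ have total value $\cO(\sum_Bv(B,\lambda))$. Summing over $\lambda=\frac12,\frac14,\dots$ yields $S=\cO(1+S^\theta)$. Since $\theta<1$, we get $S=\cO(1)$.
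\end{proof}

\subsection{Prelude: Expensive Clusters}

Call $A\in\cC(t)$ \emph{$\epsilon$-expensive} at time $t$ if $\sum_{x\in A}w_x\dist(x,K)^q\ge\epsilon\,v(A,t)$. Let $E_\epsilon(t)$ be the number of these clusters. An argument in the style of the Carleson embedding theorem charges them to the optimum at all times simultaneously.

\begin{lemma}\label{lem:expensive}
Fix $\epsilon,\eta>0$. For every $\lambda>0$ and $\Gamma=\{\lambda(1+\eta)^{-j}\mid j\ge0\}$ we have $\sum_{t\in\Gamma}tE_\epsilon(t)=\cO(\opt)$.
\end{lemma}
\begin{proof}
For $r\in\{2^i\mid i\in\mathbb Z\}$, consider the pairs $(A,t)$ with $t\in\Gamma$ such that $A$ is $\epsilon$-expensive at time $t$ and $r(A,t)\in[r,2r)$. Each has $t\le2r^{2-q}v(A,t)$. Order these pairs by inclusion and time. The maximal pairs have disjoint clusters. By Lemma~\ref{lem:pack}(c), the pairs below a maximal pair $(A,\tau)$ have total size $\cO(v(A,\tau))$.

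Let $P_r=\{x\in P\mid\dist(x,K)^q\ge\epsilon r^q/2\}$. The points outside $P_r$ contribute at most $\epsilon v(A,\tau)/2$ to the sum that makes $A$ expensive. So $v(A,\tau)\le\frac2\epsilon\sum_{x\in A\cap P_r}w_x\dist(x,K)^q$. Altogether,
\[
\sum_{t\in\Gamma}tE_\epsilon(t)=\cO\Big(\sum_{x\in P}w_x\dist(x,K)^q\sum_{r:\,x\in P_r}r^{2-q}\Big).
\]
The inner sum is geometric and equals $\cO(\dist(x,K)^{2-q})$.
\end{proof}

\subsection{The Analysis for Fixed Dimension}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $q=3/2$ and $\epsilon=1/27$. We show that $N(t)\le E_\epsilon(t)+\cO(k)$ for all $t$. Since $N$ is nonincreasing, Lemma~\ref{lem:expensive} then gives $G(\lambda_0)=\cO(\opt+k\lambda_0)$. Lemma~\ref{lem:master} with $\lambda_0=\opt/k$ finishes the proof.

Suppose that $A\in\cC(t)$ is not $\epsilon$-expensive. Write $r=r(A,t)$ and $\mu=\mu(A)$. Draw $x\in A$ with probability proportional to its weight, and let $c_x$ be its optimal center. Then $\mathbb E\|x-c_x\|\le\epsilon^{1/q}r=r/9$. By Lemmas~\ref{lem:moment} and~\ref{lem:pack}(a), $\mathbb E\|c_x-\mu\|^q=\cO(r^q)$. So there is a constant $L\ge1$ such that the event $\|c_x-\mu\|>Lr$ contributes at most $r/16$ to $\mathbb E\|c_x-\mu\|$. The set $K_A$ of centers within distance $Lr$ of $\mu$ is therefore nonempty.

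Assume first that $K_A$ has diameter at most $r/4$, and let $c\in K_A$. For $c_x\notin K_A$ we have $\|c_x-c\|\le2\|c_x-\mu\|$. Hence $\|\mu-c\|\le r/9+r/4+r/8<r/2$, that is, $\varphi(A,c)<t/4$. By~\eqref{eq:D}, each center is this close to at most one cluster.

Otherwise $K_A$ contains centers $a,b$ with $\|a-b\|>r/4$. Let $c_1,\dots,c_k$ be the farthest-first ordering of $K$~\cite{G85}. Its insertion distances $\rho_i=\dist(c_i,\{c_1,\dots,c_{i-1}\})$ are nonincreasing, with $\rho_1=\infty$. Every center is within $r/8$ of the prefix $\{c_i\mid\rho_i>r/8\}$. So $a$ and $b$ are within $r/8$ of two distinct members of this prefix. We charge $A$ to the later one, say $c_i$. Then $r/8<\rho_i\le(2L+1)r$ and $\|c_i-\mu\|\le(L+1)r$. The centroids charged to $c_i$ lie within $\cO(\rho_i)$ of $c_i$ and are pairwise $\Omega(\rho_i)$ apart. Hence there are $\cO(1)$ of them.
\end{proof}

\subsection{The Analysis for Dimension at Most Three}

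Let $d\le3$. For $q\in(1,2)$ and $\eta\in(0,1/4]$ define
\[
\kappa_1=\kappa_q(1-2\eta)^{-q},\qquad\kappa=(1+\eta)\kappa_1,\qquad p=\log_{2+\kappa}2 .
\]
As $q\to2$ and $\eta\to0$, we have $p\to\log_32>0.63$ and $\theta\to d/(d+2)\le0.6$. We fix $q$ and $\eta$ such that $p>\theta$. This is the only place where we use $d\le3$.

\begin{lemma}\label{lem:key}
There are constants $\epsilon>0$ and $J$ such that every free cluster $A\in\cC(\tau)$ is $\epsilon$-expensive at time $\tau$ or contains an $\eta$-intruder at one of the times $\tau(1+\eta)^{-j}$ with $0\le j\le J$.
\end{lemma}
\begin{proof}
Scale so that $w(A)=\tau=1$. Let $y\in(0,1)$ be a small constant, let $\epsilon=\eta^qy$, and let $J=\cO(\log(1/y))$ be the least integer with $(1+\eta)^{-Jq/2}\le y$. Call the times $(1+\eta)^{-j}$ with $0\le j\le J$ \emph{checkpoints}. Suppose that $A$ is not $\epsilon$-expensive and contains no intruder at any checkpoint.

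At a checkpoint $t$, call a cluster $B\in\cC(t)$ inside $A$ \emph{small} if $v(B,t)\le y$. At the earliest checkpoint all these clusters are small. If $B$ is not small, then $\sum_{x\in B}w_x\dist(x,K)^q<\epsilon<\eta^qv(B,t)$. Since $B$ is free and is not an intruder, Minkowski's inequality and Lemma~\ref{lem:moment} give
\[
(1-\eta)r(B,t)\le\dist(\mu(B),K)\le(\kappa_qS(B)/w(B))^{1/q}+\eta\,r(B,t).
\]
Thus $v(B,t)\le\kappa_1S(B)$ for all $B$ that are not small.

We follow Ward inside $A$ from the earliest checkpoint and maintain a number $U(B)$ for each current cluster. Initially $U(B)=S(B)$. At every checkpoint $t$, including the earliest, we add $v(B,t)$ to $U(B)$ for each small $B$. At a merge of value $s$ we set $U(B_1\cup B_2)=U(B_1)+U(B_2)+s$. Then $U\ge S$ throughout. After the update at a checkpoint $t$, all clusters satisfy $v(B,t)\le\kappa_1U(B)$.

Consider a merge $(B_1,B_2)$ of value $s$ and cost $D\in[t,(1+\eta)t)$, where $t$ is a checkpoint. Each $B_i$ is a union of clusters of $\cC(t)$, and $v(\cdot,t)$ is subadditive. So $s\le v(B_i,D)\le(1+\eta)v(B_i,t)\le\kappa U(B_i)$ for $i=1,2$. By Lemma~\ref{lem:power}, the merge does not increase $\sum_BU(B)^p$.

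By Lemma~\ref{lem:pack}(a) and (b), this sum is initially $\cO(y^{p-\theta})$, and each checkpoint adds $\cO(y^{p-\theta})$ to it. At time $1$ we therefore have
\[
\kappa_1^{-p}\le U(A)^p=\cO\big((J+2)y^{p-\theta}\big),
\]
where the hidden constant does not depend on $y$. Since $p>\theta$, this is a contradiction for small $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\lambda_1\le\lambda^*$ and $\Gamma=\{\lambda_1(1+\eta)^{-j}\mid j\ge0\}$. By Lemma~\ref{lem:key},
\[
F(\tau)\le E_\epsilon(\tau)+\sum_{j=0}^JX_\eta(\tau(1+\eta)^{-j}).
\]
Since $F$ is nonincreasing, Lemma~\ref{lem:expensive} and Corollary~\ref{cor:intruder} give
\[
H(\lambda_1)\le\int_0^{\lambda_1}F(t)\,dt\le\eta\sum_{\tau\in\Gamma}\tau F(\tau)=\cO\big(\opt+\lambda_1k_w+M^{-1/3}H(\lambda_1)\big).
\]
For a large constant $M$ the last term can be moved to the left. Lemma~\ref{lem:reduction} then applies with $a,b=\cO(1)$.
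\end{proof}

\section{Conclusions}

The worst-case ratio of Ward's method on $n$ weighted points is $\Theta(n^{\log_2(3/2)})$. It is bounded up to dimension three and polynomial in $k$ from dimension fourteen on.

Three questions remain. The first is the smallest dimension with an unbounded ratio, which lies between $4$ and $14$. The second is whether a bound polynomial in $k$ holds uniformly in the dimension, as the constant in Theorem~\ref{thm:fixed} depends on $d$. The third is the exact threshold of weak center separation for a bounded ratio, which lies between $2+\sqrt2$ and $4$. We have not tried to optimize the constant factors in our upper bounds, and they are large.

\end{document}
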